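\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[left=2.3cm,right=2.3cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{L^{\mathbf{p}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Anisotropic speed of propagation]{A halving argument for the speed of propagation in anisotropic parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the optimal directional bounds of D\"uzg\"un, Mosconi and Vespri on the support of solutions to anisotropic parabolic equations with measurable coefficients. It uses the energy and mass inequalities, one Gagliardo--Nirenberg inequality and a geometric series, and needs no boundedness or decay estimate. We also show by an example that one clause of the original statement, on the lifespan of the localized branch of a local solution, has to be corrected.
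\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{9cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

We study how fast the support spreads for weak solutions of
\begin{equation}
\label{CP}
\begin{cases}
u_t=\dv A(x,t,u,Du)&\text{in $S_T=\R^N\times\,]0,T[$},\\
u(\cdot,0)=u_0.
\end{cases}
\end{equation}
Here $N\ge2$, $0<T\le+\infty$, and all we know of the measurable field $A$ is that
\begin{equation}
\label{growth}
A_i(x,t,s,z)\,z_i\ge\Lambda^{-1}|z_i|^{p_i},\qquad |A_i(x,t,s,z)|\le\Lambda\,|z_i|^{p_i-1},\qquad i=1,\dots,N,
\end{equation}
with $\Lambda>0$ and exponents $p_i>1$. We write $\mathbf p=(p_1,\dots,p_N)$ and
\[
\frac1{\bar p}=\frac1N\sum_{i=1}^N\frac1{p_i},\qquad \bar p_\sigma=\bar p\,\Big(1+\frac\sigma N\Big),\qquad \lambda=N(\bar p-2)+\bar p.
\]
Some background is needed before stating the result.

\vskip4pt
{\em -- Finite speed of propagation}\\
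Disturbances are expected to travel with finite speed in the slow directions, those with $p_j>2$. For model equations this can be studied through barriers, as in the recent work \cite{FVV} on the anisotropic porous medium equation. Under \eqref{growth} no comparison principle is available and one turns to energy methods, for which see \cite{AS}. Bounds of exact order for the model doubly nonlinear anisotropic equation are due to Degtyarev and Tedeev \cite{DT}, who adapted a technique of \cite{AT}.

For measurable fields the optimal bounds were obtained by D\"uzg\"un, Mosconi and Vespri \cite{DMV}. They first prove an $L^1$--$L^\infty$ estimate, and then feed it into a De Giorgi iteration based on a Sobolev inequality for small powers of $|u|$. Their method was extended to doubly nonlinear equations in \cite{CVV}, and we know of no other proof at this level of generality. The smoothing effect is a common route to the sharp rate for the $p$-Laplacian as well, see e.g.\ \cite[Section 3]{LP}.

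\vskip4pt
{\em -- Non-uniqueness and branches}\\
If nothing is required at infinity, a solution with zero datum need not vanish: a wave may come in from infinity, see \cite{BV} and \cite[Appendix A]{DMV}. For this reason the bounds in \cite{DMV} concern a {\em branch} of $u$, that is, a solution $\tilde u$ which agrees with $u$ on $\supp\tilde u$. We call a solution, or a branch, {\em of class $\Lp$ in $S_\tau$} if it belongs to $\bigcap_iL^{p_i}(S_t)$ for every $t<\tau$.

\vskip4pt
{\em -- Description of the result}\\
Throughout the paper $J\subseteq\{1,\dots,N\}$ is a non-empty set of indices such that
\begin{equation}
\label{range}
p_j>2\quad\text{for $j\in J$},\qquad m:=\max\{p_1,\dots,p_N\}<\bar p_1.
\end{equation}
In particular $\lambda=N(\bar p_1-2)>0$. We let $|x|_J=\max_{j\in J}|x_j|$ and $K_r=\{x\in\R^N:|x|_J\le r\}$.

\begin{theorem}
\label{main}
Assume \eqref{growth} and \eqref{range}, and let $u$ solve \eqref{CP} with
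\[
0\ne u_0\in L^1(\R^N)\cap L^2(\R^N),\qquad \supp u_0\subseteq K_{R_0}.
\]
If $J\ne\{1,\dots,N\}$, assume in addition that
\begin{equation}
\label{loc}
u\in\textstyle\bigcap_{i=1}^NL^{p_i}(K_r\times\,]0,t[)\qquad\text{for all $r>0$, $t<T$}.
\end{equation}
\begin{enumerate}
\item Every branch $\tilde u$ of $u$ of class $\Lp$ in $S_\tau$, $\tau\le T$, satisfies for all $t\in\,]0,\tau[$ and $j\in J$
\begin{equation}
\label{bound}
\supp\tilde u(\cdot,t)\subseteq\{|x_j|\le R_j(t)\},\qquad R_j(t)=R_0+C\,t^{\frac{N(\bar p-p_j)+\bar p}{\lambda\,p_j}}\,\|u_0\|_1^{\frac{\bar p}{p_j}\frac{p_j-2}{\lambda}},
\end{equation}
with $C=C(N,\mathbf p,\Lambda)$. In particular, if $u$ is of class $\Lp$ in $S_T$, then $u$ itself satisfies \eqref{bound} for all $t<T$.
\item There is a largest $T^*\in\,]0,T]$ such that $u$ has a branch of class $\Lp$ in $S_{T^*}$ with initial datum $u_0$. This branch is unique, is not zero, and satisfies \eqref{bound} for all $t<T^*$.
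\end{enumerate}
\end{theorem}

A few comments are in order.

\begin{enumerate}
\item {\em Comparison with the original statement.}\\
Theorem \ref{main} corresponds to Theorems 1.1 and 5.3 of \cite{DMV} (we always refer to the arXiv version of August 2018). It covers the case where only some directions are slow, drops the assumption $\bar p<N$, and has $R_0$ in place of $2R_0$.

There is one further difference. In \cite{DMV} a non-zero branch obeying the bound is asserted to exist on the whole of $S_T$, for every $u$ as above. We do not prove this clause, because it is false: a wave coming from infinity may hit the branch before time $T$.

\begin{proposition}
\label{counter}
Let $p_i\equiv p\in\,]2,N[$, $A_i=|z_i|^{p-2}z_i$ and $0\le u_0\in C_c^\infty(\R^N)$, $u_0\neq0$. There is a solution of \eqref{CP} in $S_2$ whose only branch of class $\Lp$ in $S_2$ is zero.
\end{proposition}

\noindent
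Condition \eqref{loc} is automatic when $J=\{1,\dots,N\}$, by Lemma \ref{integr}. Hence a branch obeying \eqref{bound}, with whatever constants, is always of class $\Lp$. So Proposition \ref{counter} contradicts the clause in question, while part (1) gives the conclusion of \cite{DMV} for every $u$ for which it is true. The gap lies in the last step of the proof in \cite{DMV}, where Lemma 5.1 of that paper is restarted at a positive time. This requires $u$, and not only $\tilde u$, to vanish around the support of $\tilde u$. Results on $\Lp$ solutions, such as the one in \cite{CVV}, are not affected.

\item {\em Idea of the proof.}\\
Rescale so that time and mass equal $1$, and let $Y(r)$ be the space-time integral of $\sum_{j\in J}|u|^{p_j}$ beyond distance $r$ from the initial support. It controls the energy $E$ a little farther out. In turn, the Gagliardo--Nirenberg inequality bounds $Y$ by powers of $E$, in two ways. Based on the $L^2$ norm it gives powers {\em larger} than $1$, because $p_j>2$. Based on the mass it gives powers {\em smaller} than $1$, because $p_j<\bar p_1$. So $Y$ drops quickly both when it is small and when it is large: it goes from $2^k$ to $2^{k-1}$ within a distance $L\,2^{-\gamma|k|}$. These distances are summable over $k\in\mathbb Z$, so $Y$ vanishes at a universal distance, however large $Y(0)$ is.

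\item {\em What is no longer needed.}\\
We use no $L^\infty$ estimate, no decay in time of any norm, and no Sobolev or energy inequality for small powers of $|u|$. Lemma \ref{halving} replaces the three De Giorgi iterations of \cite{DMV} (Theorem 4.1, Lemma 5.1 and Theorem 5.3 there), and the exponents in \eqref{bound} come from scaling alone. Apart from basic facts on Sobolev functions, the only result quoted in the proof of Theorem \ref{main} is the iterated H\"older inequality \eqref{gagliardo}.

\item {\em Origin of the tools.}\\
The inequalities in Sections \ref{sec2} and \ref{sec3} are of a known kind and have counterparts in \cite{DMV}; we prove them in full. Using a different power in each direction, as in Lemma \ref{GN}, is the classical device behind Troisi's inequality \cite{T}. The scaling is the one in \cite{CMV}, and cutting off a branch along an empty shell is from \cite{DMV}. Energy estimates and interpolation have long been used to bound supports in terms of the mass, see \cite{HS,AT,DT}. Taken separately, the two regimes in Lemma \ref{halving} are versions of the fast convergence and interpolation lemmas in \cite[Ch.~I, Lemmas 4.1 and 4.3]{DB}, and running such an iteration by successive halvings is also familiar, see e.g.\ \cite{EGZ}. Our contribution is to apply both regimes to the single function $Y$, which turns out to give the whole theorem.
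\end{enumerate}

\vskip4pt
{\em -- Outline of the paper}\\
Section \ref{sec2} contains the definitions and the Gagliardo--Nirenberg inequality, and Section \ref{sec3} the energy and mass inequalities. Theorem \ref{main} is proved in Section \ref{sec4}. The appendix, which that proof does not use, establishes Proposition \ref{counter}.

\section{Preliminaries}\label{sec2}

Unless otherwise stated, $C$ depends only on $N$, $\mathbf p$ and $\Lambda$, and space integrals are over $\R^N$. We fix $\psi\in C_c^\infty(\R^N;[0,1])$ equal to $1$ near the origin, and set
\[
\psi_R(x)=\psi(x/R),\qquad H(z)=\sum_{i=1}^N|z_i|^{p_i}.
\]
A {\em solution} of \eqref{CP} is a function $u\in C([0,T[\,;L^2_{\rm loc}(\R^N))$ with $u(\cdot,0)=u_0$, such that $H(Du)\in L^1(B\times\,]0,t[)$ for all balls $B$ and all $t<T$, and $u_t=\dv F$ in the sense of distributions, where $F=A(x,t,u,Du)$ is the {\em flux}. By \eqref{growth},
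\begin{equation}
\label{flux}
F\cdot Du\ge\Lambda^{-1}H(Du),\qquad |F_i|\le\Lambda\,H(Du)^{1-\frac1{p_i}}.
\end{equation}
Our estimates use $A$ only through \eqref{flux}, so they hold for any such $u$ solving $u_t=\dv F$ with a measurable $F$ obeying \eqref{flux}.

\begin{definition}
For $\tau\le T$, a {\em branch} of $u$ in $S_\tau$ is a solution $\tilde u$ of the same equation in $S_\tau$, with any initial datum, such that $\tilde u=u$ a.e.\ on $\supp\tilde u$.
\end{definition}

Let $\tilde F$ be the flux of a branch and $\chi$ the indicator function of $\{\tilde u\ne0\}$. Two Sobolev functions have the same gradient a.e.\ where they agree, and $A(x,t,s,0)=0$. Moreover the identity $\tilde u\,(\tilde u-u)=0$ extends to $t=0$ by continuity. Therefore, almost everywhere,
\begin{equation}
\label{branch}
(\tilde u,D\tilde u,\tilde F)=\chi\,(u,Du,F),\qquad \tilde u(x,0)\in\{0,u_0(x)\}.
\end{equation}

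We recall Gagliardo's iterated H\"older inequality \cite[Lemma 9.4]{Br}: if each $g_i\ge0$ is independent of $x_i$, then
\begin{equation}
\label{gagliardo}
\int\prod_{i=1}^Ng_i^{\frac1{N-1}}\,dx\le\prod_{i=1}^N\|g_i\|_{L^1(\R^{N-1})}^{\frac1{N-1}}.
\end{equation}

\begin{lemma}[Gagliardo--Nirenberg inequality]
\label{GN}
For $\sigma\in\{1,2\}$ and $v\in W^{1,1}_{\rm loc}(\R^N)\cap L^\sigma(\R^N)$,
\begin{equation}
\label{gn}
\int|v|^{\bar p_\sigma}\,dx\le C\Big(\int|v|^\sigma\,dx\Big)^{\frac{\bar p}N}\int H(Dv)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\bar p_\sigma$ and suppose that $\mathcal H=\int H(Dv)\,dx$ is finite. Replacing $v$ by $\min\{(|v|-1/k)_+,k\}$ and letting $k\to\infty$ at the end, we may assume that $v$ is non-negative, bounded, and zero outside a set of finite measure. Then $I=\int v^q\,dx$ is finite. The integrable functions $f_i=v^{1+q(1-1/p_i)}$ satisfy
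\[
\|D_if_i\|_1\le C\,I^{1-\frac1{p_i}}\,\mathcal H^{\frac1{p_i}},\qquad f_i\le g_i:=\int_\R|D_if_i|\,dx_i\quad\text{a.e.}
\]
Since $q/\bar p=1+\sigma/N$, we have $v^q=v^{\sigma/N}\prod_if_i^{1/N}$. H\"older's inequality and \eqref{gagliardo} give
\[
I\le\|v\|_\sigma^{\frac\sigma N}\Big(\int\prod_{i=1}^Ng_i^{\frac1{N-1}}\,dx\Big)^{\frac{N-1}N}\le\|v\|_\sigma^{\frac\sigma N}\prod_{i=1}^N\|D_if_i\|_1^{\frac1N}\le C\,\|v\|_\sigma^{\frac\sigma N}\,I^{1-\frac1{\bar p}}\,\mathcal H^{\frac1{\bar p}},
\]
and \eqref{gn} follows.
\end{proof}

Let now $v$ depend on time as well. If $\tau\le1$ and $p=(1-\theta)\,\sigma+\theta\,\bar p_\sigma$ with $\theta\in\,]0,1[$, integrating \eqref{gn} in time and using H\"older's inequality on $S_\tau$ yields
\begin{equation}
\label{pgn}
\iint_{S_\tau}|v|^p\,dx\,dt\le C\Big(\sup_{t\le\tau}\int|v|^\sigma\,dx\Big)^{1-\theta+\theta\frac{\bar p}N}\Big(\iint_{S_\tau}H(Dv)\,dx\,dt\Big)^\theta.
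\end{equation}

\section{Basic properties of solutions}\label{sec3}

In this section $u$ is a solution in $S_T$ with $u_0\in L^1(\R^N)\cap L^2(\R^N)$, and $0<\tau<T$. We first check that $u$ is integrable enough to be used in test functions.

\begin{lemma}[Local integrability]
\label{integr}
For every ball $B$ and every $i$, $u\in L^{p_i}(B\times\,]0,\tau[)$.
\end{lemma}

\begin{proof}
Let $q=\bar p_2>m$ and write $p_i=(1-\theta_i)+\theta_i\,q$ with $\theta_i\in\,]0,1[$. Since $\theta_i\,q<p_i$, we can fix $l>1$ with $(l-1)\,p_i\ge l\,\theta_i\,q$ for all $i$. Take $\eta\in C_c^\infty(\R^N;[0,1])$ equal to $1$ on $B$, and set $w=\min\{|u|,k\}$, $v=w\,\eta^l$. Then $I=\iint_{S_\tau}v^q\,dx\,dt$ is finite, and $(w\,\eta^{l-1})^{p_i}\le|u|^{1-\theta_i}v^{\theta_iq}$. By \eqref{gn} with $\sigma=2$ and H\"older's inequality,
\[
I\le C\iint_{S_\tau}H(Dv)\,dx\,dt\le C+C\sum_{i=1}^N\iint_{S_\tau}(w\,\eta^{l-1})^{p_i}\,dx\,dt\le C+C\sum_{i=1}^NI^{\theta_i},
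\]
where $C$ depends also on $u$, $\eta$ and $\tau$, but not on $k$. Thus $I$ stays bounded as $k\to\infty$, and $u\in L^q(B\times\,]0,\tau[)$.
\end{proof}

Consequently, if $G\in C^2(\R)$ has bounded second derivative, $G(0)=G'(0)=0$, and $\zeta=\zeta(x)$ is Lipschitz with compact support, then
\begin{equation}
\label{test}
\int G(u)\,\zeta\,dx\,\Big|_0^\tau+\iint_{S_\tau}G''(u)\,\zeta\,F\cdot Du\,dx\,dt=-\iint_{S_\tau}G'(u)\,F\cdot D\zeta\,dx\,dt.
\end{equation}
Indeed, the mollifications in $x$ satisfy $u^\eps_t=\dv F^\eps$, so $u^\eps$ is absolutely continuous in time, and multiplying by $G'(u^\eps)\,\zeta$ gives \eqref{test} for $(u^\eps,F^\eps)$. We may pass to the limit because, on bounded subsets of $S_\tau$, $u^\eps$ and $D_iu^\eps$ converge in $L^{p_i}$ and $F_i^\eps$ converges in $L^{p_i'}$, while $u^\eps(\cdot,t)$ converges in $L^2_{\rm loc}$ for each $t$.

\begin{lemma}[Energy inequality]
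\label{energy}
Let $\eta:\R^N\to[0,1]$ be Lipschitz and suppose that $u\in\bigcap_iL^{p_i}(\{\eta>0\}\times\,]0,\tau[)$. Then $v=u\,\eta^m$ satisfies
\begin{equation}
\label{ei}
\sup_{t\le\tau}\int v^2\,dx+\iint_{S_\tau}H(Dv)\,dx\,dt\le C\int u_0^2\,\eta^m\,dx+C\iint_{S_\tau}H(u\,D\eta)\,dx\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Let first $\eta$ have compact support, and use \eqref{test} up to any time $t\le\tau$, with $G(s)=s^2/2$ and $\zeta=\eta^m$. By \eqref{flux}, $m\ge p_i$ and Young's inequality,
\[
|u\,F\cdot D\eta^m|\le m\,\Lambda\sum_{i=1}^N\big(\eta^mH(Du)\big)^{1-\frac1{p_i}}|u\,D_i\eta|\le\frac1{2\Lambda}\,\eta^mH(Du)+C\,H(u\,D\eta).
\]
Hence the right-hand side of \eqref{ei} bounds both $\sup_{t\le\tau}\int u^2\eta^m\,dx$ and $\iint_{S_\tau}\eta^mH(Du)\,dx\,dt$. This suffices, as $v^2\le u^2\eta^m$ and $H(Dv)\le C\,\eta^mH(Du)+C\,H(u\,D\eta)$. In general, apply this to $\eta\,\psi_R$ and let $R\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.
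\end{proof}

\begin{corollary}[Mass inequality]
\label{mass}
If $u\in\bigcap_iL^{p_i}(S_\tau)$, then $\|u(\cdot,\tau)\|_1\le\|u_0\|_1$.
\end{corollary}

\begin{proof}
Lemma \ref{energy} with $\eta\equiv1$ gives $H(Du)\in L^1(S_\tau)$, so $u\,F\in L^1(S_\tau)$ by \eqref{flux}. The convex function $G(s)=\sqrt{s^2+\eps^2}-\eps$ satisfies $0\le G(s)\le|s|$ and $|G'(s)|\le|s|/\eps$. By \eqref{test},
\[
\int G(u(x,\tau))\,\psi_R\,dx\le\|u_0\|_1+\frac C{\eps\,R}\iint_{S_\tau}|u\,F|\,dx\,dt.
\]
Let $R\to\infty$ and then $\eps\to0$, using Fatou's lemma.
\end{proof}

\section{Proof of the main Theorem}\label{sec4}

Both parts of the theorem come from the following lemma.

\begin{lemma}[Halving]
\label{halving}
Let $d:\R^N\to\R$ be $1$-Lipschitz and depend only on the variables $x_j$, $j\in J$. Let $u$ and $\tau$ be as in Section \ref{sec3}, with $\tau\le1$, $u_0=0$ on $\{d>0\}$ and $u\in\bigcap_iL^{p_i}(\{d>0\}\times\,]0,\tau[)$. Define
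\[
Y(r)=\sum_{j\in J}\int_0^\tau\!\!\int_{\{d>r\}}|u|^{p_j}\,dx\,dt,\qquad r\ge0.
\]
There are $L,\gamma>0$, depending only on $N$, $\mathbf p$ and $\Lambda$, such that
\begin{equation}
\label{half}
Y(r)\le2^k\quad\Longrightarrow\quad Y\big(r+L\,2^{-\gamma|k|}\big)\le2^{k-1}
\end{equation}
for all $r\ge0$ and all integers $k\le0$. If $\sup_{t\le\tau}\|u(\cdot,t)\|_1\le1$, then \eqref{half} holds for all $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
For $\delta>0$ let $\eta=\min\{1,(d-r)_+/\delta\}$ and $v=u\,\eta^m$, and call $E$ the left-hand side of \eqref{ei}. We have $u_0\,\eta=0$, $D_i\eta=0$ for $i\notin J$, and $v=u$ on $\{d>r+\delta\}$. Therefore
\begin{equation}
\label{EY}
E\le C\,Y(r)\,\max_{j\in J}\delta^{-p_j},\qquad Y(r+\delta)\le\sum_{j\in J}\iint_{S_\tau}|v|^{p_j}\,dx\,dt.
\end{equation}
By \eqref{range} we may use \eqref{pgn} with $p=p_j$, $j\in J$, and either value of $\sigma$. With $\sigma=2$ we get
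\begin{equation}
\label{super}
Y(r+\delta)\le C\sum_{j\in J}E^{b_j},\qquad b_j=1+\frac{\bar p}N\,\frac{p_j-2}{\bar p_2-2}>1.
\end{equation}
If $\sup_{t\le\tau}\|u(\cdot,t)\|_1\le1$, with $\sigma=1$ we also get
\begin{equation}
\label{sub}
Y(r+\delta)\le C\sum_{j\in J}E^{a_j},\qquad a_j=\frac{p_j-1}{\bar p_1-1}<1.
\end{equation}
Fix $\kappa\in\,]0,1[$ such that $(1+\kappa)\,a_j\le1\le(1-\kappa)\,b_j$ for all $j\in J$. Set $\gamma=\kappa/m$ and $\delta=L\,2^{-\gamma|k|}$, with $L\ge1$. If $Y(r)\le2^k$, then by \eqref{EY}
\[
E\le C\,L^{-1}\,2^{k+\kappa|k|}.
\]
For $k\le0$ we have $(k+\kappa|k|)\,b_j\le k$ and we use \eqref{super}. For $k>0$ we have $(k+\kappa|k|)\,a_j\le k$ and we use \eqref{sub}. In both cases
\[
Y(r+\delta)\le C\,L^{-a}\,2^k,\qquad a=\min_{j\in J}a_j>0,
\]
and it suffices to choose $L$ so that $C\,L^{-a}\le1/2$.
\end{proof}

The function $Y$ is non-increasing, so applying \eqref{half} with $k=n,n-1,n-2,\dots$ shows that
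\begin{equation}
\label{vanish}
Y(0)\le2^n\quad\Longrightarrow\quad Y(\ell_n)=0,\qquad\text{where }\ \ell_n=L\sum_{k\le n}2^{-\gamma|k|}.
\end{equation}
This holds for $n\le0$, and for every $n\in\mathbb Z$ under the mass bound. Observe that
\[
\ell_n\le\ell:=L\sum_{k\in\mathbb Z}2^{-\gamma|k|}<\infty,\qquad\lim_{n\to-\infty}\ell_n=0.
\]
The first fact will give the speed and the second one the branch.

\begin{proof}[Proof of Theorem \ref{main}]
(1) By \eqref{branch} and Corollary \ref{mass}, the datum of $\tilde u$ is supported in $K_{R_0}$, and $\|\tilde u(\cdot,t)\|_1\le\|u_0\|_1$ for all $t<\tau$. Fix $t\in\,]0,\tau[$ and define
\[
h=t^{-\frac N\lambda}\|u_0\|_1^{\frac{\bar p}\lambda},\qquad\rho_i=\big(t\,h^{p_i-2}\big)^{\frac1{p_i}},\qquad\hat u(y,s)=\frac1h\,\tilde u(\rho_1y_1,\dots,\rho_Ny_N,t\,s).
\]
Then $\hat u_s=\dv\hat F$ in $S_{\tau/t}$, where at corresponding points
\[
D_i\hat u=(t/h^2)^{\frac1{p_i}}D_i\tilde u,\qquad\hat F_i=(t/h^2)^{1-\frac1{p_i}}\tilde F_i.
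\]
Thus \eqref{flux} holds for $(\hat u,\hat F)$ with the same $\Lambda$. Moreover $h\prod_i\rho_i=t^{N/\bar p}\,h^{\lambda/\bar p}=\|u_0\|_1$, so that $\|\hat u(\cdot,s)\|_1\le1$. Apply Lemma \ref{halving} to $\hat u$ on the time interval $]0,1[$, with
\[
d(y)=\max_{j\in J}\big(|y_j|-R_0/\rho_j\big).
\]
Since $Y(0)$ is finite, \eqref{vanish} gives $Y(\ell)=0$, and by continuity in time $\hat u(\cdot,1)=0$ on $\{d>\ell\}$. This means that $|x_j|\le R_0+\ell\,\rho_j$ on $\supp\tilde u(\cdot,t)$ for each $j\in J$. It is \eqref{bound} with $C=\ell$, because
\[
\rho_j^{p_j}=t\,h^{p_j-2}=t^{\frac{N(\bar p-p_j)+\bar p}\lambda}\,\|u_0\|_1^{\bar p\,\frac{p_j-2}\lambda}.
\]

(2) Condition \eqref{loc} holds, by assumption or by Lemma \ref{integr}. So Lemma \ref{halving} applies to $u$ with
\[
d(x)=1-\big|\,|x|_J-R_0-1\,\big|,\qquad\{d>0\}=\{R_0<|x|_J<R_0+2\}.
\]
Choose $n\le0$ with $\ell_n\le1/2$, and then $\tau>0$ so small that $Y(0)\le2^n$. By \eqref{vanish}, $u$ vanishes on the shell $\{R_0+\frac12<|x|_J<R_0+\frac32\}$ up to time $\tau$. Let $\tilde u=u$ on $K_{R_0+1}$ and $\tilde u=0$ elsewhere. Up to time $\tau$, this function coincides with the solution $u$ on $\{|x|_J<R_0+\frac32\}$ and with the solution $0$ on $\{|x|_J>R_0+\frac12\}$. Hence it is a branch in $S_\tau$ with datum $u_0$, and it is of class $\Lp$ by \eqref{loc}.

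Let now $u_1$ and $u_2$ be two branches of class $\Lp$ with datum $u_0$, in any common strip. By \eqref{branch}, their difference has gradient $(\chi_1-\chi_2)\,Du$ and flux $(\chi_1-\chi_2)\,F$. These obey \eqref{flux}, since $\chi_1-\chi_2\in\{0,\pm1\}$. The difference has zero datum, so it vanishes by Corollary \ref{mass}. All such branches are therefore restrictions of a single one, defined on the union $S_{T^*}$ of their strips. It is not zero because $u_0\ne0$, and it satisfies \eqref{bound} by part (1).
\end{proof}

\appendix

\section{A branch with a short lifespan}

Here we prove Proposition \ref{counter}, so $J=\{1,\dots,N\}$ and $A=A(z)$ with $A_i(z)=|z_i|^{p-2}z_i$. Fix $R_0$ with $\supp u_0\subseteq K_{R_0}$, and let $R$ be the common value of the numbers $R_j(2)$ in \eqref{bound}. It depends on $u_0$, but not on the solution. We construct a solution which is at least $1$ on all of $K_R$ around time $t=1$.

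\vskip4pt
{\em -- A wave from infinity}\\
We use the self-similar solution of \cite[Appendix A]{DMV}, for which we include a short construction. Let $\alpha=\frac{p+1}{p-2}$ and consider, for $\eps\in\,]0,1[$, the system
\[
|U'|^{p-2}U'=V,\qquad V'=s\,U'-\alpha\,U,\qquad U(1)=0,\quad V(1)=\eps.
\]
Solved for the derivatives, it has a continuous right-hand side of at most linear growth in $(U,V)$. By Peano's theorem and Gronwall's lemma it has a solution on $[1,\infty[$, locally bounded in $C^1$ uniformly in $\eps$. Let $s_0=1+\frac1{2\alpha}$. As long as $s\le s_0$ and $V>0$, the function $U$ increases, and so
\[
V(s)=\eps+s\,U(s)-(\alpha+1)\int_1^sU\ge\eps+\big(1-\alpha\,(s-1)\big)\,U(s)\ge\eps+\frac{U(s)}2.
\]
Hence on all of $]1,s_0]$ we have $V>0$, $U>0$ and $U'\ge(U/2)^{1/(p-1)}$. As $p>2$, integration gives $U(s_0)\ge c(p)>0$. Letting $\eps\to0$ along a subsequence, we obtain a solution with $U(1)=V(1)=0$ and $U(s_0)>0$. Extended by zero for $s<1$, it is a $C^1$ solution of the system on $\R$.

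By direct substitution, for every $M>0$ the function
\[
w(x,t)=M^{\frac p{p-2}}\,t^{-\alpha}\,U\big(t\,(s_0+x_1/M)\big)
\]
solves $w_t=\dv A(Dw)$. On each bounded set it vanishes for small $t$, so $w\in C^1(\R^N\times[0,2])$ and $w(\cdot,0)=0$. Since $U(s_0)>0$, we can fix a large $M$ and an open interval $I$, with $1\in I\subseteq\,]0,2[$, such that
\begin{equation}
\label{flood}
w\ge1\qquad\text{on $K_R\times I$}.
\end{equation}

\vskip4pt
{\em -- Adding the initial datum}\\
On the balls $B_n=\{|x|<n\}$ containing $\supp u_0$, consider the problems
\[
\partial_tv_n=\dv\big(A(Dw+Dv_n)-A(Dw)\big),\qquad v_n(\cdot,0)=u_0,\qquad v_n\in L^p(0,2;W_0^{1,p}(B_n)).
\]
We have $(A(z)-A(z'))\cdot(z-z')\ge c\,|z-z'|^p$, and $Dw$ is bounded on $B_n\times[0,2]$. So the elliptic operator is bounded, continuous, monotone and coercive from $L^p(0,2;W_0^{1,p}(B_n))$ to its dual. For such operators the Cauchy problem with $L^2$ datum has a solution, which belongs to $C([0,2];L^2(B_n))$; see \cite[Ch.~2]{L} or \cite[Proposition III.4.1]{Sh}. Constants solve the same equation, so the weak comparison principle and testing with $v_n$ give
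\[
0\le v_n\le v_{n+1}\le\|u_0\|_\infty\quad\text{in $B_n\times\,]0,2[$},\qquad\int_0^2\!\!\int_{B_n}|Dv_n|^p\,dx\,dt\le C\,\|u_0\|_2^2.
\]
In particular $v_n$ converges to some $v\ge0$ in $L^p$ on bounded subsets of $S_2$, and on such sets $F_n=A(Dw+Dv_n)$ is bounded in $L^{p'}$. For $0\le\zeta\in C_c^\infty(\R^N)$, test the difference of two equations with $(v_n-v_k)\,\zeta$. We find
\[
\sup_{t\le2}\int(v_n-v_k)^2\zeta\,dx+\iint_{S_2}|Dv_n-Dv_k|^p\zeta\,dx\,dt\le C\iint_{S_2}|F_n-F_k|\,|v_n-v_k|\,|D\zeta|\,dx\,dt,
\]
and the right-hand side tends to $0$ as $n,k\to\infty$. Thus $v_n\to v$ in $C([0,2];L^2_{\rm loc})\cap L^p(0,2;W^{1,p}_{\rm loc})$. It follows that $u=w+v$ belongs to this space, solves \eqref{CP} in $S_2$, and satisfies $u\ge w$.

\vskip4pt
{\em -- No branch survives}\\
Let $\tilde u$ be a branch of $u$ of class $\Lp$ in $S_2$. By part (1) of Theorem \ref{main} it is supported in the cube $K_R$ at all times. By \eqref{branch} and \eqref{flood}, for a.e.\ $t\in I$ the Sobolev function $\min\{\tilde u(\cdot,t),1\}$ takes only the values $0$ and $1$. Its gradient then vanishes and, its support being compact, $\tilde u(\cdot,t)=0$. Testing the equation with a cut-off function equal to $1$ near $K_R$ gives, for such $t$,
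\[
\int\tilde u(x,0)\,dx=\int\tilde u(x,t)\,dx=0.
\]
Since $\tilde u(\cdot,0)\ge0$ by \eqref{branch}, the datum of $\tilde u$ is zero, and $\tilde u=0$ by Corollary \ref{mass}. \qed

\end{document}
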